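\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def \d{\delta}
\def \ra{\rightarrow}
\def \bZ{{\mathbb Z}}
\def \bF{{\mathbb F}}
\def \bW{{\mathbb W}}
\def \bD{{\mathbb D}}
\def \cC{{\mathcal C}}
\def \tS{S_{\heartsuit}}
\def \h{^{\wedge}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Witt}{Witt}

\begin{document}

\title[Differential Fourier expansions by descent]{Differential Fourier expansions by descent along the Igusa tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F85}

\begin{abstract}
We give a short proof of the theorem of Buium and Saha on the kernel and the image of the differential Fourier expansion map. We factor this map through the arithmetic jet algebra of the Igusa tower. After one faithfully flat base change, its kernel mod $p$ becomes the ideal of the $\bF_p$-points in an affine space. The proof also identifies the ring of differential Fourier expansions mod $p$ with a polynomial ring over Katz's ring of generalized $p$-adic modular functions mod $p$.
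\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Differential modular forms, or {\it $\d$-modular forms}, originate in \cite{difmod}; a systematic account is in \cite{book}. We describe them briefly here and review what we need in section \ref{review}.

Let $p\geq 5$ be a prime, $R=\hat{\bZ}_p^{ur}$ and $k=R/pR$. Let $\phi$ be the Frobenius automorphism of $R$ and let $\d a=(\phi(a)-a^p)/p$. A bar denotes reduction mod $p$, and $\h$ denotes $p$-adic completion. Fix $N>3$ prime to $p$. Let $X=\Spec S$ be an affine open subset of $Y_1(N)_R$, with $\ov{X}\neq\emptyset$, on which the Eisenstein form $E_{p-1}$ is invertible. Let $L$ be the Hodge bundle on $X$ and set $M=\bigoplus_{\kappa\in\bZ}L^{\otimes\kappa}$.

Adjoining iterated Fermat quotients to $S$ and $M$ produces rings $S^{\infty}$ and $M^{\infty}$. The elements of $M^{\infty}$ are the {\it $\d$-modular functions}. The Tate curve gives homomorphisms
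$$M^{\infty}\stackrel{E}{\longrightarrow} S^{\infty}_{for}:=\bigcup_r R((q))\h[q',\dots,q^{(r)}]\h\stackrel{\pi}{\longrightarrow}R((q))\h,$$
where $\pi$ sets $q',q'',\dots$ equal to $0$. One calls $E$ the {\it $\d$-Fourier expansion map}, $\pi E$ the {\it Fourier expansion map}, and $\tS^{\infty}:=E(M^{\infty})$ the {\it ring of $\d$-Fourier expansions}. Two forms $f^{\partial},f^1\in M^{\infty}$, due to Barcau and Buium \cite{Barcau,difmod}, satisfy $E(f^{\partial})=1$ and $\pi E(f^1)=0$.

\subsection{Aim of the paper}
Buium and Saha showed that these two relations account for all the others. Our aim is to give a simpler proof of their theorem, which is the following.

\begin{theorem}[{\cite[Theorem 2.30]{BS}}]\label{main}
\

1) The map $\ov{\tS^{\infty}}\ra\ov{S^{\infty}_{for}}$ is injective. So $\ov{\tS^{\infty}}$ is an integral domain, isomorphic to the image of $\ov{M^{\infty}}$ in $\ov{S^{\infty}_{for}}$. It is an ind-\'etale $\bZ_p^{\times}$-extension of $\ov{S^{\infty}}$.

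2) The elements $\ov{\d^i(f^{\partial}-1)}$, $i\geq 0$, generate the kernel of $\ov{M^{\infty}}\ra\ov{\tS^{\infty}}$.

3) The images of the elements $\ov{\d^if^1}$, $i\geq 0$, generate the kernel of $\ov{\tS^{\infty}}\ra k((q))$.

4) The two families together generate the kernel of $\ov{M^{\infty}}\ra k((q))$.
\end{theorem}

In 1), {\it ind-\'etale $\bZ_p^{\times}$-extension} means that the extension is a filtered union of \'etale extensions $A_n\subset B_n$ of finitely generated $k$-algebras, with $A_n$ smooth, and that $\bZ_p^{\times}$ acts on each $B_n$ through a finite quotient, with ring of invariants $A_n$. In \cite{BS} the target in 3) and 4) is a localization of Katz's ring mod $p$. That ring is a subring of $k((q))$, so the kernels are the same.

We obtain Theorem \ref{main} together with an explicit description of $\ov{\tS^{\infty}}$. Let $\bW$ be Katz's ring of generalized $p$-adic modular functions over $X$, that is, the ring of functions on the Igusa tower.

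\begin{theorem}\label{structure}
There is a $\bZ_p^{\times}$-equivariant isomorphism of $\ov{S^{\infty}}$-algebras
$$\ov{\tS^{\infty}}\simeq\ov{S^{\infty}}\otimes_{\ov{S}}\ov{\bW}.$$
This ring is a polynomial ring over $\ov{\bW}$ in the images of $f^1,\d f^1,\d^2f^1,\dots$.
\end{theorem}

The characteristic zero statements \cite[Theorems 1.1--1.4]{BS} follow; see Corollary \ref{charzero}. We do not discuss the application to several primes in \cite[\S 3]{BS}.

\subsection{The method and earlier work}
We apply the jet construction to $\bW$ itself. This factors $E$ as
$$M^{\infty}\ra\bW^{\infty}\ra S^{\infty}_{for}.$$
Mod $p$ the second map is injective, because on both sides $f^1$ and its iterated Fermat quotients can be taken as variables. The first map is studied by base change to the Igusa tower. There $L$ has a canonical basis $z$, and the equation $f^{\partial}=1$ reads $\phi(z)=z$. Mod $p$ its consequences are the equations $(\d^iz)^p=\d^iz$, which say that $z$ is a $p$-adic integer.

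The only earlier proof we know is the one in \cite{BS}. It presents $\ov{M^{\infty}}/(\ov{\d^i(f^{\partial}-1)})$ as a Kummer extension followed by a tower of Artin--Schreier extensions, using a formula for the leading terms of $\d^n(z^{\phi}/z)$. It computes the invariants of this tower layer by layer, and then proves connectedness by restricting to the locus $f^1=\d f^1=\dots=0$. It also relies on the $\d$-expansion principle \cite[Proposition 4.43]{book} and on an extension of \cite[Lemma 4.66]{local}. None of these steps or results is used here.

Both proofs use the existence of $f^{\partial}$ and $f^1$, the compatibility of jets with \'etale maps, and Katz's $q$-expansion principle for $\bW$, which rests on Igusa's irreducibility theorem. Beyond these we use only two classical facts: the Igusa tower is Galois, and the Kodaira--Spencer map is an isomorphism.

Several ideas below have precedents. The comparison with $\bW$ is due to Buium and Saha. Our $z$ is the counterpart over $\bW$ of their tautological form $f^0$, for which they note that $f^{\partial}=(f^0)^{\phi-1}$. Buium \cite{newforms} maps the jets of the first layer of the tower into a ramified base change of $\tS^{\infty}$. Proposition \ref{descent} is a jet version of the description of a unit root $F$-crystal by its Frobenius-fixed bases \cite[Chapter 4]{Katz}. Lemma \ref{digits} is well known; cf. \cite{Joyal,BRS}.

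\subsection{Plan of the paper}
Section \ref{review} states the facts we quote. Section \ref{axiomatic} contains the descent argument and a lemma on generators; Fourier expansions play no role there. Section \ref{application} proves the two theorems and their corollary.

\section{Review of concepts and terminology}\label{review}

\subsection{$p$-derivations}
Our terminology is that of \cite{char,book}. A {\it $p$-derivation} from a ring to an algebra over it is a map $\d$ with $\d 1=0$ and
\begin{equation}\label{rules}
\d(a+b)=\d a+\d b+C_p(a,b),\qquad \d(ab)=a^p\d b+b^p\d a+p\,\d a\,\d b,
\end{equation}
where $C_p(X,Y)=(X^p+Y^p-(X+Y)^p)/p$. It is $p$-adically continuous, and $\phi(a):=a^p+p\d a$ is a ring homomorphism. A {\it prolongation sequence} is a sequence of $R$-algebras $C^0\ra C^1\ra\cdots$ with compatible $p$-derivations $C^r\ra C^{r+1}$ extending the one on $R$. Its direct limit is a {\it $\d$-ring}, that is, a ring with a $p$-derivation into itself. We write $a',a'',\dots,a^{(i)}$ for $\d a,\d^2a,\dots,\d^ia$.

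In a $\d$-ring one has $\d\phi=\phi\d$. By (\ref{rules}), an ideal is $\d$-stable as soon as it contains $\d$ of each of its generators, and $\d(a-b)\equiv\d a-\d b$ mod $(a-b)$. Hence
\begin{equation}\label{ideal}
(\d^ia-\d^ib\ ;\ i\geq 0)\ \text{ is the smallest $\d$-stable ideal containing } a-b.
\end{equation}

\subsection{Jet algebras}
Let $A=R[x]/(g)$ be any $R$-algebra; the families $x$ and $g$ may be infinite. Set
$$A^r:=\bigl(R[x,x',\dots,x^{(r)}]/(g,\d g,\dots,\d^rg)\bigr)\h,\qquad A^{\infty}:=\varinjlim A^r.$$
Then $(A^r)$ is the universal prolongation sequence of $p$-adically complete rings receiving an $R$-algebra map from $A$. Maps induced by this universal property keep the name of the original map. For $r\leq\infty$ we have:

\medskip

(J1) $\ov{(B\otimes_AC)^r}=\ov{B^r}\otimes_{\ov{A^r}}\ov{C^r}$.

(J2) If $A/p^mA\ra B/p^mB$ is formally \'etale for all $m$, then $\ov{B^r}=\ov{A^r}\otimes_{\ov{A}}\ov{B}$.

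(J3) $\ov{A[z^{\pm 1}]^r}=\ov{A^r}[z^{\pm1},z',\dots,z^{(r)}]$, and likewise for $A[z]$.

\medskip

These facts are standard and need no finiteness hypothesis. Indeed, for finite $r$ and any $k$-algebra $D$ one has
$$\Hom_k(\ov{A^r},D)=\Hom_R(A,\Witt_r(D)),$$
where $\Witt_r$ denotes Witt vectors of length $r+1$ \cite[\S 2]{BPS}. This gives (J1). It also gives (J2), because the kernel of $\Witt_r(D)\ra D$ is nilpotent and contains $p$. Finally, (J3) follows from the definition and (J2).

\subsection{Review of the forms $f^1,f^{\partial}$}
Set $S^r_{for}=R((q))\h[q',\dots,q^{(r)}]\h$. This is a prolongation sequence, with $\phi(\sum a_nq^n)=\sum\phi(a_n)(q^p+pq')^n$. Evaluation on the Tate curve defines $E:M\ra R((q))\h$, and hence $E:M^r\ra S^r_{for}$.

An element of $M^1$ has {\it weight $\phi-1$} if, wherever $L$ has a basis $x$, it equals $\varphi\cdot\phi(x)/x$ for some $\varphi\in S^1$. The forms $f^{\partial},f^1$ lie in $M^1$ \cite{Barcau,difmod,book}. All we use about them is that $f^{\partial}$ has weight $\phi-1$ and that
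$$E(f^{\partial})=1,\qquad E(f^1)=\Psi:=\frac{1}{p}\log\Bigl(1+p\frac{q'}{q^p}\Bigr).$$
Note that $\ov{\Psi}=q'/q^p$. The kernel of $\pi$ is $\d$-stable and contains $\Psi$, so $\pi E(\d^if^1)=0$ for all $i$.

\subsection{Review of Katz's ring}\label{katz}
Let $\Gamma=\bZ_p^{\times}$. The ring $\bW$ is the $p$-adically complete $S$-algebra that classifies isomorphisms between the formal group of the universal elliptic curve and $\hat{\mathbb G}_m$. The group $\Gamma$ acts on it by $S$-algebra automorphisms. We quote the following from \cite{Katzgen} and \cite[Chapter I]{gouvea}. These sources treat the whole ordinary locus, and the case of $X$ follows by localization.

\medskip

(K1) The ring $\bW/p^m\bW$ is an increasing union of finite \'etale Galois $S/p^mS$-algebras $\bW_{m,n}$, on which $\Gamma$ acts through the Galois group $(\bZ/p^n\bZ)^{\times}$.

(K2) There is an $S$-algebra map $\iota:M\ra\bW$ with $\lambda(\iota f)=\lambda^{\kappa}\iota f$ for $f\in L^{\otimes\kappa}$ and $\lambda\in\Gamma$.

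(K3) There is an $R$-algebra map $E:\bW\ra R((q))\h$ with $E\iota=E$, and it is injective mod $p$.

\medskip

The Kodaira--Spencer isomorphism $\Omega^1_{X/R}\simeq L^{\otimes2}$ sends $dt$ to a form with expansion $q\,dE(t)/dq$ \cite[A1.3.17--18]{Katz}. If $t\in S$ is an \'etale coordinate on $X$, then $dt$ is a basis of $\Omega^1_{X/R}$. So:

\medskip

(KS) For an \'etale coordinate $t$, the series $q\,dE(t)/dq$ is the expansion of a unit of $M$, and hence of a unit of $\bW$.

\medskip

By (K1) and (J2) we have
\begin{equation}\label{jetW}
\ov{\bW^r}=\ov{S^r}\otimes_{\ov{S}}\ov{\bW},\qquad r\leq\infty.
\end{equation}
If $s\in S$ and $\ov{s}\neq0$, then replacing $X$ by $\Spec S[1/s]$ just inverts $\ov{s}$ in $\ov{S^r}$, $\ov{M^r}$ and $\ov{\bW^r}$. Moreover $\ov{s}$ is already invertible in $k((q))$. Propositions \ref{descent} and \ref{injective} below assert that certain $\ov{S}$-linear maps are injective or bijective, so they may be checked locally on $\ov{X}$.

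\section{The axiomatic theory}\label{axiomatic}

\subsection{Descent}
For a ring $P$ of characteristic $p$, let $\cC(\Gamma,P)$ be the ring of locally constant functions $\Gamma\ra P$.

\begin{lemma}\label{digits}
The $P$-algebra map
$$P[z^{\pm1},z',z'',\dots]\ra\cC(\Gamma,P),\qquad z^{(i)}\mapsto(\lambda\mapsto\ov{\d^i\lambda}),$$
is surjective. Its kernel is generated by the elements $(z^{(i)})^p-z^{(i)}$, $i\geq0$.
\end{lemma}

{\it Proof}.
On $\bZ_p$ we have $\d\lambda=(\lambda-\lambda^p)/p$. If $\lambda-\mu$ has valuation $m\geq1$, then $\lambda^p-\mu^p$ has valuation greater than $m$, so $\d\lambda-\d\mu$ has valuation $m-1$. Therefore $\lambda\mapsto(\ov{\lambda},\ov{\d\lambda},\dots,\ov{\d^n\lambda})$ is a well defined injection
$$(\bZ/p^{n+1}\bZ)^{\times}\ra\bF_p^{\times}\times\bF_p^n.$$
By counting, it is a bijection. By the Chinese remainder theorem, the ring of $P$-valued functions on $\bF_p^{\times}\times\bF_p^n$ is $P[z^{\pm1},z',\dots,z^{(n)}]/((z^{(i)})^p-z^{(i)};\ i\leq n)$. Now take the limit over $n$.
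\qed

\medskip

The next result uses only properties (K1) and (K2) of $\bW$.

\begin{proposition}\label{descent}
Let $f\in M^1$ have weight $\phi-1$ and satisfy $\iota(f)=1$ in $\bW^1$. Then $\iota:\ov{M^{\infty}}\ra\ov{\bW^{\infty}}$ is surjective. Its kernel is generated by the elements $\ov{\d^i(f-1)}$, $i\geq0$.
\end{proposition}

{\it Proof}.
We may assume that $L$ has a basis $x$, so that $f=\varphi\cdot\phi(x)/x$ with $\varphi\in S^1$. Set $A=\ov{S^{\infty}}$ and $P=\ov{\bW^{\infty}}$. By (\ref{jetW}) and (K1), $P$ is faithfully flat over $A$, and we have the Galois isomorphism
$$P\otimes_AP\simeq\cC(\Gamma,P),\qquad a\otimes b\mapsto(\lambda\mapsto a\cdot\lambda(b)).$$
So it suffices to prove the assertion after applying $P\otimes_A-$. We compute what becomes of the map and of the ideal.

Put $\xi=\iota(x)$, $C=\bW\otimes_SM$ and $z=\xi^{-1}\otimes x$. Then $C=\bW[z^{\pm1}]$, so (J1) and (J3) give
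$$P\otimes_A\ov{M^{\infty}}=\ov{C^{\infty}}=P[z^{\pm1},z',z'',\dots].$$
The map $1\otimes\iota:\ov{C^{\infty}}\ra\cC(\Gamma,P)$, followed by evaluation at $\lambda$, is the map on jets induced by
$$C\ra\bW,\qquad w\otimes m\mapsto w\cdot\lambda(\iota m).$$
By (K2) this sends $z$ to $\lambda$, and hence $z^{(i)}$ to $\d^i\lambda$. Thus $1\otimes\iota$ is the map of Lemma \ref{digits}.

Since $x=\xi z$ in $C$, the image of $f$ in $C^{\infty}$ is
$$\varphi\cdot\frac{\phi(\xi)}{\xi}\cdot\frac{\phi(z)}{z}=\iota(f)\cdot\frac{\phi(z)}{z}=\frac{\phi(z)}{z}.$$
So $f-1$ and $\phi(z)-z$ differ by a unit of $C^{\infty}$. By (\ref{ideal}), the elements $\d^i(f-1)$ generate the same ideal of $C^{\infty}$ as the elements
$$\d^i\phi(z)-\d^iz=\phi(z^{(i)})-z^{(i)}.$$
These are congruent mod $p$ to $(z^{(i)})^p-z^{(i)}$, and Lemma \ref{digits} finishes the proof.
\qed

\subsection{Change of generators}

\begin{lemma}\label{generators}
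Let $(C^r)$ be a prolongation sequence of $p$-adically complete rings. Suppose there is $t\in C^0$ such that $t',\dots,t^{(r)}$ generate the $\ov{C^0}$-algebra $\ov{C^r}$ for every $r$. If $y\in C^1$ generates the $\ov{C^0}$-algebra $\ov{C^1}$, then $y,\d y,\dots,\d^{r-1}y$ generate the $\ov{C^0}$-algebra $\ov{C^r}$ for every $r$.
\end{lemma}

{\it Proof}.
Let $B^r$ be the $p$-adic closure in $C^r$ of the $C^0$-algebra generated by $y,\dots,\d^{r-1}y$. By hypothesis $B^1=C^1$, so $\d C^0\subset B^1$. Then (\ref{rules}) and continuity give $\d B^r\subset B^{r+1}$. Hence $t',\dots,t^{(r)}\in B^r$, and we conclude by reducing mod $p$.
\qed

\section{Application to $\d$-modular forms}\label{application}

\subsection{The jets of the Igusa tower}
For $i\geq1$ let $y_i\in\ov{\bW^i}$ be the image of $\d^{i-1}f^1$. By (K3) we may view $\ov{\bW}$ as a subring of $k((q))$.

\begin{proposition}\label{injective}
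For every $r$, the ring $\ov{\bW^r}$ is a polynomial ring over $\ov{\bW}$ in $y_1,\dots,y_r$, and $E:\ov{\bW^r}\ra\ov{S^r_{for}}$ is injective.
\end{proposition}

{\it Proof}.
We may assume that $X$ has an \'etale coordinate $t$. Applying (J2) and (J3) to $R[t]\ra\bW$, we see that $\ov{\bW^r}$ is the polynomial ring $\ov{\bW}[t',\dots,t^{(r)}]$. Write $E(t)=\sum a_nq^n$. Since $(q^p+pq')^n\equiv q^{pn}(1+np\,q'/q^p)$ mod $p^2$, we have, in $\ov{S^1_{for}}=k((q))[\ov{\Psi}]$,
$$E(t')=u^p\,\ov{\Psi}+v,\qquad\text{where }\ u=\sum n\ov{a_n}q^n,\quad v\in k((q)).$$
By (KS), $u$ is a unit of $\ov{\bW}$. In particular $E:\ov{\bW}[t']\ra k((q))[\ov{\Psi}]$ preserves degrees. As $E(y_1)=\ov{\Psi}$, we get $y_1=u^{-p}t'+c$ with $c\in\ov{\bW}$. So $y_1$ generates $\ov{\bW^1}$ over $\ov{\bW}$.

We now use Lemma \ref{generators} twice. Applied to $(\bW^r)$, $t$ and $\iota(f^1)$, it shows that $y_1,\dots,y_r$ generate $\ov{\bW^r}$ over $\ov{\bW}$. Applied to $(S^r_{for})$, $q$ and $\Psi$, it shows that $E(y_1),\dots,E(y_r)$ generate $k((q))[q',\dots,q^{(r)}]$ over $k((q))$. Comparing transcendence degrees, these $r$ elements are algebraically independent over $k((q))$, and hence over $\ov{\bW}$. Both assertions follow.
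\qed

\subsection{The kernel and the image}
\

\medskip

{\it Proof of Theorems \ref{main} and \ref{structure}}.
The map $E:\bW^1\ra S^1_{for}$ is injective mod $p$, its source is $p$-adically separated, and its target is torsion free. So it is injective. From $E(f^{\partial})=1$ we deduce $\iota(f^{\partial})=1$.

Let $I\subset\ov{M^{\infty}}$ be the ideal generated by the $\ov{\d^i(f^{\partial}-1)}$. By Propositions \ref{descent} and \ref{injective},
$$\ov{M^{\infty}}/I\simeq\ov{\bW^{\infty}}\hookrightarrow\ov{S^{\infty}_{for}}.$$
Since $E(\d^i(f^{\partial}-1))=0$, this injection factors as
$$\ov{M^{\infty}}/I\twoheadrightarrow\ov{\tS^{\infty}}\ra\ov{S^{\infty}_{for}}.$$
So the first of these arrows is bijective and the second is injective. This proves 2) and the injectivity in 1). Together with (\ref{jetW}) and Proposition \ref{injective} it also gives
$$\ov{\tS^{\infty}}\simeq\ov{\bW^{\infty}}=\ov{S^{\infty}}\otimes_{\ov{S}}\ov{\bW}=\ov{\bW}[y_1,y_2,\dots].$$
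By (K2) the isomorphism is equivariant for the action on $\ov{\tS^{\infty}}$ induced by the grading of $M$. This proves Theorem \ref{structure}.

For the rest of 1), take $A_n=\ov{S^n}$ and $B_n=\ov{S^n}\otimes_{\ov{S}}\bW_{1,n}$. Locally on $\ov{X}$ we have $A_n=\ov{S}[t',\dots,t^{(n)}]$, so the $A_n$ are smooth and form an increasing sequence. By (K1), $B_n$ is finite \'etale and Galois over $A_n$ with group $(\bZ/p^n\bZ)^{\times}$, and $\ov{\tS^{\infty}}$ is the increasing union of the $B_n$.

Finally, the map $\ov{\bW}[y_1,y_2,\dots]\ra k((q))$ induced by $\pi$ is the inclusion on $\ov{\bW}$ and kills every $y_i$. This proves 3). Assertion 4) follows from 2) and 3).
\qed

\medskip

Recall that the ring $\bD$ of {\it divided congruences} consists of the series in $R[[q]]$ that are finite sums of expansions of modular forms on $\Gamma_1(N)$, of various weights, with coefficients in $R[1/p]$.

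\begin{corollary}\label{charzero}
\

1) The cokernel of $E:M^{\infty}\ra S^{\infty}_{for}$ is torsion free.

2) The kernels of
$$M^{\infty}\ra S^{\infty}_{for},\qquad \tS^{\infty}\ra R((q))\h,\qquad M^{\infty}\ra R((q))\h$$
are the $p$-adic closures of the ideals generated, respectively, by the $\d^i(f^{\partial}-1)$, by the $E(\d^if^1)$, and by the $\d^i(f^{\partial}-1)$ together with the $\d^if^1$.

3) The image of $\pi E:M^{\infty}\ra R((q))\h$ contains $\bD$ and is a $p$-adically dense subring of $\bW$.
\end{corollary}

{\it Proof}.
Assertion 1) restates the injectivity of $\ov{\tS^{\infty}}\ra\ov{S^{\infty}_{for}}$.

In each case of 2), let $K$ be the kernel and $J\subset K$ the ideal in question. By Theorem \ref{main}, any $a\in K$ can be written $a=j+pb$ with $j\in J$. The target is torsion free, so $b\in K$. Thus $K=J+pK$, and by iteration $J$ is dense in $K$. Also $K$ is closed, because the target is $p$-adically separated.

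For 3), let $d\in\bD$. Then $p^{\nu}d\in E(M)$ for some $\nu$, so $d\in\tS^{\infty}$ by 1). Hence $d=\pi(d)$ lies in the image of $\pi E$. Next, (K3) identifies $\bW$ with a closed subring of $R((q))\h$. By Proposition \ref{injective}, $\bW$ and the elements $\iota(\d^if^1)$, $i<r$, generate a dense subring of $\bW^r$. Therefore $\pi E(M^r)\subset\pi E(\bW^r)\subset\bW$. The resulting map $M^{\infty}\ra\bW$ is surjective mod $p$ by Theorem \ref{structure}, so its image is dense.
\qed

\end{document}
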